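\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\wt}{\widetilde}
\newcommand{\rt}{\tilde r}

\begin{document}

\title[Jacobi matrices: the hypergeometric solution from a recurrence]
{Eigenproblem for Jacobi matrices:\\ the hypergeometric solution from a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Sklyanin expanded every monomial in the components of an
eigenvector of a $d\times d$ Jacobi matrix as a finite sum of Horn-type series in
$3d-5$ variables. We give a short elementary proof of their theorem, for every
position of the eigenvalue and all integer exponents.

As functions of the exponents, the two sides of the formula satisfy the same
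Pascal-type recurrence. They agree when all the exponents vanish, because a matrix
with zero column sums is singular. No inversion formula, residue calculus or
enumeration of trees is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\noindent
Roots of algebraic equations are hypergeometric functions of the coefficients.
The classical way to see this is Lagrange inversion \cite{Bir}; see \cite{Stu} for
an account in terms of $\mathcal A$-hypergeometric systems. Kuznetsov and Sklyanin
\cite{KS} obtained such a description for the eigenproblem
\[
  MV=\Lambda V,\qquad M_{ij}=0\ \text{ for }|i-j|>1,
\]
where $M$ is a matrix of order $d\ge2$ with distinct diagonal entries and small
off-diagonal entries. Their main result expresses any Laurent monomial in the
rescaled components of $V$ through finitely many parameter shifts of one
hypergeometric series $\Phi$. Its proof enlarges the problem to a system of $3d-5$
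equations, applies Good's multivariable inversion theorem \cite{Good60}, and
evaluates a Jacobian of order $3d-5$ by row and column operations. We have not found
another proof in the literature.

Our goal is to prove the same result by a direct verification. We take the ratios of
neighbouring components of $V$ as the unknowns. They satisfy $d-1$ equations of the
form
\begin{equation}\label{eq:rho}
  \rho_\al=1+\rho_\al\sum_{\be\in\I}A_{\al\be}\,\rho_\be,\qquad \al\in\I,
\end{equation}
and it is easiest to solve these for an arbitrary matrix $A$.

Let $\I$ be a finite set and let the $A_{\al\be}$ be independent variables.
Comparing terms degree by degree shows that \eqref{eq:rho} has a unique solution in
formal power series in $A$, with constant terms $1$. Write
$\rho^\mu=\prod_\al\rho_\al^{\mu_\al}$ for $\mu\in\Z^\I$, and
$(a)_n=a(a+1)\cdots(a+n-1)$. For a matrix $q=(q_{\al\be})$ of nonnegative integers
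put $A^q=\prod A_{\al\be}^{q_{\al\be}}$ and
\[
  R_\al=\sum_\be q_{\al\be},\qquad N_\al=\mu_\al+\sum_\be q_{\be\al},
\]
and define
\begin{equation}\label{eq:Psi}
  \Psi(\mu)=\sum_q C_q(\mu)\,A^q,\qquad
  C_q(\mu)=\prod_\al\frac{(N_\al)_{R_\al}}{\prod_\be q_{\al\be}!}\,.
\end{equation}
Let $e_\al$ be the unit vectors and $T_\al$ the shifts
$(T_\al F)(\mu)=F(\mu+e_\al)$. The operators
$E_{\al\be}=A_{\al\be}T_\al T_\be$ commute with each other.

\begin{theo}\label{th:general}
For every $\mu\in\Z^\I$,
\begin{equation}\label{eq:general}
  \rho^\mu=\det(\delta_{\al\be}-E_{\al\be})\,\Psi(\mu).
\end{equation}
\end{theo}

Formulae of this kind are known, and Theorem~\ref{th:general} could be derived from
Good's theorem (for proofs of the latter see \cite{Good60,Hof,Ges}). The closest
results we know are those of Kuniba, Nakanishi and Tsuboi \cite[Section 2]{KNT} on
finite $Q$-systems, which follow work of Aomoto and Iguchi and are proved by
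multidimensional residues, and the law of the total population of a multitype forest
due to Chaumont and Liu \cite{CL}, proved by a multivariate cyclic lemma. Both contain
determinants like the one in \eqref{eq:minor} below. Verifying an identity by a
recurrence in its exponents is also an old idea. It is a standard way to prove
binomial identities of Rothe type \cite[\S1.2.6]{Knu}, and it underlies Good's proof
of Dyson's conjecture \cite{Good70}. Elkies \cite{Elk} inverts $y(1-y)^t$ by a
different recurrence in the exponent. The contribution of this paper is the
elementary argument for \eqref{eq:general} and the resulting proof of the theorem of
\cite{KS}. None of the works just cited is used in it.

The plan is as follows. Section~\ref{sec:quadratic} brings the eigenproblem to the
form \eqref{eq:rho}, and Section~\ref{sec:recurrence} proves
Theorem~\ref{th:general}. In Section~\ref{sec:series} we expand the determinant and
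obtain the Kuznetsov--Sklyanin formula, Theorem~\ref{th:main}, which completes the
proof. We then read off its coefficient form and a domain of convergence.
Sections~\ref{sec:corner} and~\ref{sec:examples} treat the corner eigenvalue and
small matrices, and Section~\ref{sec:discussion} compares the two proofs. Statements
of \cite{KS} are numbered as in its arXiv version.

\section{Quadratic equations}\label{sec:quadratic}
\noindent
We recall the variables of \cite{KS}. Fix $\kappa\in\{1,\dots,d\}$, and consider the
eigenvalue $\Lambda=M_{\kappa\kappa}+\lambda$ that tends to $M_{\kappa\kappa}$ with
the off-diagonal entries tending to zero. Normalise its eigenvector by $V_\kappa=1$.
Put $r=d-\kappa$, $\rt=\kappa-1$, $v_i=V_{\kappa+i}$, $\tilde v_i=V_{\kappa-i}$, and
\begin{align*}
 a_i&=M_{\kappa+i,\kappa+i}-M_{\kappa\kappa}, &
 b_i&=M_{\kappa+i,\kappa+i+1}, & c_i&=M_{\kappa+i+1,\kappa+i},\\
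 \tilde a_i&=M_{\kappa-i,\kappa-i}-M_{\kappa\kappa}, &
 \tilde c_i&=M_{\kappa-i,\kappa-i-1}, & \tilde b_i&=M_{\kappa-i-1,\kappa-i}.
\end{align*}
Reversing the order of the rows and columns exchanges $r,v,a,b,c$ with
$\rt,\tilde v,\tilde a,\tilde c,\tilde b$. Every definition and equation below comes
with its mirror image under this exchange, which is marked by tildes and usually not
written.

Rows $\kappa$ and $\kappa+j+1$ of $MV=\Lambda V$ read
\[
  \lambda=b_0v_1+\tilde c_0\tilde v_1,\qquad
  c_jv_j+a_{j+1}v_{j+1}+b_{j+1}v_{j+2}=\lambda v_{j+1}.
\]
Eliminate $\lambda$ and substitute
\[
  v_i=(-1)^i\,\frac{c_0\cdots c_{i-1}}{a_1\cdots a_i}\,u_i,\qquad
  x_j=\frac{b_0c_0}{a_1a_{j+1}},\quad
  y_j=\frac{\tilde b_0\tilde c_0}{\tilde a_1a_{j+1}},\quad
  z_j=\frac{b_{j+1}c_{j+1}}{a_{j+1}a_{j+2}}.
\]
The equations become
\begin{equation}\label{eq:u}
  u_{j+1}=u_j-x_ju_1u_{j+1}-y_j\tilde u_1u_{j+1}+z_ju_{j+2},
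  \qquad 0\le j\le r-1,
\end{equation}
with $u_0=1$. The variable $z_{r-1}$ is absent, and so are the $y_j$ when $\rt=0$.
An absent variable and its exponents are always read as zero.

As in \cite{KS}, we regard $\xi=(x,y,z,\tilde x,\tilde y,\tilde z)$ as
\emph{independent} variables. There are $D=3d-5$ of them if $r,\rt\ge1$, and $D=2d-3$
otherwise. Equations \eqref{eq:u} and their mirror images determine $u_i,\tilde u_i$,
degree by degree, as power series in $\xi$ with constant terms $1$. Besides the
monomials in $u,\tilde u$, the paper \cite{KS} expands the monomials in the
quantities $\eta=(s,t,w,\tilde s,\tilde t,\tilde w)$, where
\begin{equation}\label{eq:eta}
  s_j=x_ju_1,\qquad t_j=y_j\tilde u_1,\qquad w_j=z_j\,u_{j+2}/u_j.
\end{equation}

Now put $\rho_j=u_{j+1}/u_j$. These are the usual continued-fraction variables of a
three-term recurrence; they also occur in passing in the proof of
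\cite[Proposition 2.1]{KS}. Dividing \eqref{eq:u} by $u_j$ gives
\[
  \rho_j=1+\rho_j\,(-x_j\rho_0-y_j\tilde\rho_0+z_j\rho_{j+1}).
\]
This is \eqref{eq:rho}, where $\I$ consists of $j=0,\dots,r-1$ and of the mirror
indices $\tilde\jmath$, $j=0,\dots,\rt-1$, with $\rho_{\tilde\jmath}=\tilde\rho_j$.
The nonzero entries of $A$ are
\begin{equation}\label{eq:A}
  A_{j,0}=-x_j,\qquad A_{j,\tilde0}=-y_j,\qquad A_{j,j+1}=z_j
\end{equation}
and their mirror images.

\section{Recurrence}\label{sec:recurrence}
\noindent
In this section $A$ is arbitrary. We write $[A^q]F$ for the coefficient of $A^q$ in
$F$. Fractions with $N_\al$ in the denominator are rational functions of the
indeterminates $\mu$. Integer values of $\mu$ are substituted only into polynomial
identities.

\begin{prop}\label{pr:shift}
For any subset $K\subseteq\I$ and any map $\tau\colon K\to\I$,
\begin{equation}\label{eq:shift}
  [A^q]\Bigl(\prod_{\al\in K}E_{\al\tau(\al)}\Bigr)\Psi
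  =C_q\prod_{\al\in K}\frac{q_{\al\tau(\al)}}{N_\al}.
\end{equation}
\end{prop}

\begin{proof}
If some $q_{\al\tau(\al)}$ is zero, both sides vanish. Otherwise the left side is
obtained from $C_q(\mu)$ by making, for each $\al\in K$ and $\be=\tau(\al)$, the
substitution
\[
  q_{\al\be}\mapsto q_{\al\be}-1,\qquad \mu\mapsto\mu+e_\al+e_\be.
\]
The shift by $e_\be$ compensates for the decrease in the sum of column $\be$. So, also
when $\be=\al$, the substitution raises $N_\al$ by one, lowers $R_\al$ by one, and
changes no other $N$ or $R$. It therefore affects only the factor of $C_q$ indexed by
$\al$. Since $(N+1)_{R-1}=(N)_R/N$, it multiplies that factor by $q_{\al\be}/N_\al$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $H(\mu)$ be the right side of \eqref{eq:general}.

\smallskip
\emph{Step 1. Both $\rho^\mu$ and $H(\mu)$ satisfy}
\begin{equation}\label{eq:rec}
  F(\mu+e_\al)-F(\mu)=\sum_\be A_{\al\be}\,F(\mu+e_\al+e_\be),\qquad\al\in\I.
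\end{equation}
For $\rho^\mu$ this is \eqref{eq:rho} multiplied by $\rho^\mu$. For $\Psi$, the
identity $(N+1)_R-(N)_R=(N)_R\,R/N$ and \eqref{eq:shift} give
\[
  C_q(\mu+e_\al)-C_q(\mu)=C_q(\mu)\sum_\be\frac{q_{\al\be}}{N_\al}
  =[A^q]\sum_\be E_{\al\be}\Psi .
\]
The coefficients of \eqref{eq:rec} do not depend on $\mu$, so the linear combination
$H$ of shifts of $\Psi$ is a solution too.

\smallskip
\emph{Step 2. $H(0)=1$.}
Each term in the expansion of a determinant uses each row once. Hence
\eqref{eq:shift} gives
\begin{equation}\label{eq:single}
  [A^q]H=C_q\det\Bigl(\delta_{\al\be}-\frac{q_{\al\be}}{N_\al}\Bigr).
\end{equation}
For $q=0$ this is $1$. Let $q\ne0$, and let $L\ne\varnothing$ be the set of nonzero
rows of $q$. The other rows of the determinant are rows of the identity matrix and can
be deleted together with their columns. Clearing denominators, we get the polynomial
\begin{equation}\label{eq:minor}
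  [A^q]H=\prod_{\al\in L}\frac{(N_\al+1)_{R_\al-1}}{\prod_\be q_{\al\be}!}\;\cdot\,
  \det_{\al,\be\in L}\bigl(N_\al\delta_{\al\be}-q_{\al\be}\bigr).
\end{equation}
Column $\be$ of the last matrix has the sum
$N_\be-\sum_{\al\in L}q_{\al\be}=\mu_\be$. At $\mu=0$ all the column sums are zero, so
the determinant vanishes.

\smallskip
\emph{Step 3. A solution $F$ of \eqref{eq:rec} on $\Z^\I$ with $F(0)=0$ is zero.}
Let $F_n(\mu)$ be the part of $F(\mu)$ of degree $n$ in $A$, with $F_{-1}=0$. If
$F_{n-1}$ vanishes identically, \eqref{eq:rec} gives $F_n(\mu+e_\al)=F_n(\mu)$ for all
$\mu$ and $\al$. Then $F_n(\mu)=F_n(0)=0$, and the claim follows by induction.

\smallskip
Applying Step 3 to $F(\mu)=\rho^\mu-H(\mu)$ proves the theorem.
\end{proof}

\section{Hypergeometric series}\label{sec:series}
\noindent
We return to the matrix \eqref{eq:A}. Denote the exponents of $x_j,y_j,z_j$ by
$m_j,n_j,p_j$, so that $q=(m,n,p,\tilde m,\tilde n,\tilde p)$. Let
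$|m|=\sum_jm_j$, and put
\begin{equation}\label{eq:p}
  p_{-1}=|m|+|\tilde n|,\qquad p_{r-1}=0.
\end{equation}
Then $R_j=m_j+n_j+p_j$ and $N_j=\mu_j+p_{j-1}$, so $\Psi$ becomes
\begin{multline}\label{eq:Phi}
  \Phi(\mu,\tilde\mu)=\sum_{q\ge0}(-1)^{|m|+|n|+|\tilde m|+|\tilde n|}\,\xi^q\\
  \times\prod_{j=0}^{r-1}\frac{(\mu_j+p_{j-1})_{m_j+n_j+p_j}}{m_j!\,n_j!\,p_j!}
  \prod_{j=0}^{\rt-1}
  \frac{(\tilde\mu_j+\tilde p_{j-1})_{\tilde m_j+\tilde n_j+\tilde p_j}}
       {\tilde m_j!\,\tilde n_j!\,\tilde p_j!}\,.
\end{multline}
This is the series $\Phi(\xi;\mu,\tilde\mu)$ of \cite{KS}, where the $j$th factor is
written as the multinomial coefficient
$\binom{\mu_j+m_j+n_j+p_{j-1}+p_j-1}{m_j,\,n_j,\,p_j}$. For $0\le i\le r-1$ set
\[
  X_i=x_iz_0\cdots z_{i-1},\qquad Y_i=y_iz_0\cdots z_{i-1},\qquad
  \nu^i=2(e_0+\dots+e_i),
\]
and let $X_{-1}=1$, $\nu^{-1}=0$. The next statement comprises Theorem 4.2 and
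Proposition 4.1 of \cite{KS}.

\begin{theo}[Kuznetsov--Sklyanin]\label{th:main}
For all $\pi\in\Z^r$ and $\tilde\pi\in\Z^{\rt}$,
\begin{equation}\label{eq:main}
\begin{split}
  \rho^\pi\tilde\rho^{\tilde\pi}
  ={}&\sum_{i=-1}^{r-1}\sum_{l=-1}^{\rt-1}
     X_i\wt X_l\,\Phi(\pi+\nu^i,\tilde\pi+\tilde\nu^l)\\
   &-\sum_{i=0}^{r-1}\sum_{l=0}^{\rt-1}
     Y_i\wt Y_l\,\Phi(\pi+\nu^i,\tilde\pi+\tilde\nu^l).
\end{split}
\end{equation}
In particular, the right side equals
\begin{enumerate}
\item[(a)] $u_1^{k_1}\cdots u_r^{k_r}\,
  \tilde u_1^{\tilde k_1}\cdots\tilde u_{\rt}^{\tilde k_{\rt}}$, for any integers
  $k_i,\tilde k_i$, when $\pi_j=k_{j+1}+\dots+k_r$;
\item[(b)] $\xi^{-q'}\eta^{q'}$, for any
  $q'=(m',n',p',\tilde m',\tilde n',\tilde p')\in\Z^D$, when $\pi_j=p'_{j-1}+p'_j$,
  with the convention \eqref{eq:p} for $p'$.
\end{enumerate}
In both cases $\tilde\pi$ is given by the mirror formula.
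\end{theo}

\begin{proof}
Draw an arrow $\al\to\be$ of weight $E_{\al\be}$ for each nonzero entry of $A$. By the
Leibniz formula, $\det(1-E)$ is a sum over families of pairwise disjoint directed
cycles, loops included. Each cycle contributes as a factor minus the product of its
weights. An arrow that does not end at $0$ or $\tilde0$ increases the index, so the
cycles and their factors are
\[
\begin{array}{lcl}
  0\to\dots\to i\to0, &\quad& X_iP_i,\\[2pt]
  \tilde0\to\dots\to\tilde l\to\tilde0, && \wt X_l\wt P_l,\\[2pt]
  0\to\dots\to i\to\tilde0\to\dots\to\tilde l\to0, && -Y_iP_i\,\wt Y_l\wt P_l,
\end{array}
\]
where $P_i=(T_0\cdots T_i)^2$. Two cycles are disjoint exactly when one is of the
first kind and the other is of the second. Therefore
\begin{equation}\label{eq:det}
\begin{split}
  \det(1-E)={}&\Bigl(1+\sum_{i\ge0}X_iP_i\Bigr)\Bigl(1+\sum_{l\ge0}\wt X_l\wt P_l\Bigr)\\
  &-\Bigl(\sum_{i\ge0}Y_iP_i\Bigr)\Bigl(\sum_{l\ge0}\wt Y_l\wt P_l\Bigr).
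\end{split}
\end{equation}
As $P_i$ is the shift by $\nu^i$, formula \eqref{eq:general} is \eqref{eq:main}.
Part (a) follows from $u_i=\rho_0\cdots\rho_{i-1}$. Part (b) follows from
\eqref{eq:eta}, which says that $s_j=x_j\rho_0$, $t_j=y_j\tilde\rho_0$ and
$w_j=z_j\rho_j\rho_{j+1}$.
\end{proof}

The eigenvalue is then given by $\lambda=b_0v_1+\tilde c_0\tilde v_1$. Theorem 4.1 of
\cite{KS} is part (b) written coefficient by coefficient, as we now check. Let
$\sigma_{ij}=1$ for $i>j$ and $\sigma_{ij}=0$ otherwise. Put
$\binom am=[x^m](1+x)^a$ and $\binom a{m,n}=[x^my^n](1+x+y)^a$.

\begin{prop}\label{pr:coeff}
For $q,q'\in\Z^D$,
\[
  [\xi^q]\,\eta^{q'}
  =\sum_{i=-1}^{r-1}\sum_{l=-1}^{\rt-1}\mathcal F^i\wt{\mathcal F}^l
  -\sum_{i=0}^{r-1}\sum_{l=0}^{\rt-1}\mathcal G^i\wt{\mathcal G}^l,
\]
where
\[
  \mathcal F^i=\prod_{j=0}^{r-1}
  \binom{-p_{j-1}-p_j-\delta_{ij}}{m_j-m'_j-\delta_{ij},\ n_j-n'_j}
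  \binom{p_{j-1}+p_j+\delta_{ij}-1}{p_j-p'_j-\sigma_{ij}},
\]
and $\mathcal G^i$ is the same product with the lower indices of the first coefficient
replaced by $m_j-m'_j$, $n_j-n'_j-\delta_{ij}$.
\end{prop}

\begin{proof}
Multiply \eqref{eq:main} by $\xi^{q'}$. The term $(i,l)$ of either sum contributes the
coefficient of its $\Phi$ at the exponents $\bar m_j,\bar n_j,\bar p_j$ that stand as
lower indices above. The equality $\bar p_j=p_j-p'_j-\sigma_{ij}$ holds for $j=-1$
too, by \eqref{eq:p}. Since $\nu^i_j=2\sigma_{i,j-1}$ and
$\sigma_{i,j-1}-\sigma_{ij}=\delta_{ij}$,
\[
  a:=\pi_j+\nu^i_j+\bar p_{j-1}+\bar p_j=p_{j-1}+p_j+\delta_{ij}.
\]
If a lower index is negative, the contribution and the product both vanish. Otherwise
the $j$th factor in \eqref{eq:Phi}, with its sign, is
\[
  (-1)^{\bar m_j+\bar n_j}
  \frac{(a-\bar p_j)_{\bar m_j+\bar n_j+\bar p_j}}{\bar m_j!\,\bar n_j!\,\bar p_j!}
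  =\binom{-a}{\bar m_j,\ \bar n_j}\binom{a-1}{\bar p_j}.\qedhere
\]
\end{proof}

Convergence near $\xi=0$ is obtained in \cite{KS} from general theorems. It too can be
seen directly.

\begin{prop}\label{pr:conv}
The series \eqref{eq:Phi} converges absolutely, for all integer parameters, when
$|x_j|+|y_j|+|z_j|<\frac14$ and $|\tilde x_j|+|\tilde y_j|+|\tilde z_j|<\frac14$ for
all $j$.
\end{prop}

\begin{proof}
For an integer $N$ we have $|(N)_R|\le(|N|)_R\le2^{|N|+R}R!$. Moreover
$\sum_\al|N_\al|\le\sum_\al(|\mu_\al|+R_\al)$. By the multinomial theorem,
\[
  \sum_q|C_q(\mu)A^q|\le\prod_\al\Bigl(2^{|\mu_\al|}
  \sum_{R\ge0}\Bigl(4\sum_\be|A_{\al\be}|\Bigr)^{R}\Bigr)<\infty.\qedhere
\]
\end{proof}

\section{Corner eigenvalue}\label{sec:corner}
\noindent
The proof above includes the corner case $\rt=0$. There $\xi=(x,z)$, only cycles of
the first kind exist, and \eqref{eq:main} reads
\[
  u_1^{k_1}\cdots u_r^{k_r}=\sum_{i=-1}^{r-1}X_i\,\Phi(\pi+\nu^i),\qquad
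  \pi_j=k_{j+1}+\dots+k_r.
\]

The recurrence also identifies $\Phi$ itself. Step 3, applied to
$\Psi(\mu)-\Psi(0)\rho^\mu$, shows that $\Psi(\mu)=\Psi(0)\rho^\mu$ for any $A$. So
each $T_\al$ acts on $\Psi$ as multiplication by $\rho_\al$, and \eqref{eq:general}
turns into
\[
  \Psi(\mu)=\rho^\mu\big/\det(\delta_{\al\be}-A_{\al\be}\rho_\al\rho_\be).
\]
In the corner case the denominator is $1+\sum_{i\ge0}X_iu_{i+1}^2$. For symmetric $M$
we have $X_iu_{i+1}^2=v_{i+1}^2$, so
\[
  \Phi(\mu)=\frac{\rho^\mu}{1+v_1^2+\dots+v_r^2}\,.
\]
For real symmetric $M$, the series $\Phi(0)$ is thus the weight of $\Lambda$ in the
spectral measure of the first basis vector.

\section{Examples}\label{sec:examples}
\noindent
Formula \eqref{eq:single} collects the finite sum \eqref{eq:main} into one series. In
the cases below, each coefficient is to be reduced to a polynomial in the exponents
before their values are substituted.

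\medskip
\noindent{\bf 6.1} {\em Order two.} Here $u=1-xu^2$, and for $q=m$ we have $R=m$ and
$N=k+m$. The determinant in \eqref{eq:single} is $k/(k+m)$, which gives the ballot
numbers:
\[
  u^k=\sum_{m\ge0}\frac{k}{k+m}\,\frac{(k+m)_m}{m!}\,(-x)^m.
\]
The branch point $x=-\frac14$ shows that the constant in Proposition~\ref{pr:conv}
cannot be increased.

\medskip
\noindent{\bf 6.2} {\em Order three, $r=2$, $\rt=0$.} Put $\pi_0=k_1+k_2$,
$\pi_1=k_2$, $N_0=\pi_0+m_0+m_1$ and $N_1=\pi_1+p$. Then
\[
  u_1^{k_1}u_2^{k_2}=\sum_{m_0,m_1,p\ge0}
  \frac{\pi_0\pi_1+\pi_0p+\pi_1m_1}{N_0N_1}\,
  \frac{(N_0)_{m_0+p}\,(N_1)_{m_1}}{m_0!\,m_1!\,p!}\,
  (-x_0)^{m_0}(-x_1)^{m_1}z_0^p.
\]

\medskip
\noindent{\bf 6.3} {\em Order three, $r=\rt=1$.} Omit the subscripts and put
$N=k+m+\tilde n$ and $\wt N=\tilde k+\tilde m+n$. The coefficient of
$(-x)^m(-y)^n(-\tilde x)^{\tilde m}(-\tilde y)^{\tilde n}$ in
$u^k\tilde u^{\tilde k}$ is
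\[
  \frac{k\tilde k+kn+\tilde k\tilde n}{N\wt N}\,
  \frac{(N)_{m+n}\,(\wt N)_{\tilde m+\tilde n}}{m!\,n!\,\tilde m!\,\tilde n!}\,.
\]

\section{Discussion}\label{sec:discussion}
\noindent
The proof of Theorem~\ref{th:main} consists of two identities for rising factorials,
one singular matrix, an induction on the degree, and a list of three kinds of cycles.
The recurrence \eqref{eq:rec} replaces both the inversion theorem and the enlarged
system of \cite{KS}.

The Jacobian of that system is no longer needed, but its value
\cite[Theorem 3.1]{KS} also follows from \eqref{eq:det}. It is
$J=\det(1-\partial\log\varphi/\partial\log\eta)$, where $\varphi$ has the components
$\rho_0$, $\tilde\rho_0$, $\rho_j\rho_{j+1}$ in the places of $s_j$, $t_j$, $w_j$, and
$\rho_j$ stands for the function $(1+w_j)/(1+s_j+t_j)$ of $\eta$. By the chain rule,
$J=\det(1-BC)=\det(1-CB)$, with $B$ the matrix of exponents of $\rho$ in $\varphi$ and
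$C=\partial\log\rho/\partial\log\eta$. Row $j$ of $1-CB$ is
\[
  (1+w_j)^{-1}\bigl(e_j+s_j\rho_j\,e_0+t_j\rho_j\,e_{\tilde0}-w_j\,e_{j+1}\bigr).
\]
Hence $J\prod_j(1+w_j)\prod_j(1+\tilde w_j)$ is \eqref{eq:det} with $\rho$ in place of
$T$. In that expression $X_iP_i$ and $Y_iP_i$ become $s_i\rho_iw_0\cdots w_{i-1}$ and
$t_i\rho_iw_0\cdots w_{i-1}$, which is the formula of \cite{KS}.

Finally, when $\xi$ comes from an actual matrix $M$, the relations
$x_i\tilde x_l=y_i\tilde y_l$ noted in \cite{KS} give $X_i\wt X_l=Y_i\wt Y_l$ for
$i,l\ge0$. The corresponding terms of \eqref{eq:main} cancel, leaving
\[
  \rho^\pi\tilde\rho^{\tilde\pi}=\Phi(\pi,\tilde\pi)
  +\sum_{i=0}^{r-1}X_i\,\Phi(\pi+\nu^i,\tilde\pi)
  +\sum_{l=0}^{\rt-1}\wt X_l\,\Phi(\pi,\tilde\pi+\tilde\nu^l).
\]
So $d$ series suffice for every eigenvalue, as they do in the corner.

\end{document}
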